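\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\tr}[1]{\left\langle #1\right\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Mock theta functions and cubic fields]
{Mock theta functions, cubic fields, and positive density in residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the coefficients of the second order mock theta functions $A(q)$ and $B(q)$, and of two related mock theta functions, lie in each residue class modulo each power of $3$ for a set of indices of positive lower density. The main step is a congruence which shows that these functions of weight $1/2$ detect the $3$-divisibility of the class numbers of the rings $\Z[\frac12,3\sqrt{-N}]$.
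\end{abstract}

\maketitle

\section{Introduction}

A basic question about a $q$-series with integer coefficients is how often the coefficients fall into a given residue class. For forms of half-integral weight modulo odd numbers, one usually expects every class to occur a positive proportion of the time. The model is the partition function. Newman \cite{Ne} conjectured that it meets every residue class infinitely often, and a proof for moduli prime to $6$ has recently been given in \cite{New}.

Positive density is a much stronger property. For the zero class it follows from any congruence of Ramanujan type, but for the other classes the general results in the literature stop near the square root. Under suitable hypotheses, Bruinier and Ono \cite{BO1} find $\gg\sqrt X/\log X$ indices up to $X$ in each class. Bella\"iche, Green, and Soundararajan \cite{BGS} find $\gg \sqrt X/\log\log X$ coefficients which are nonzero modulo a prime. More is known for forms whose coefficients are congruent modulo $3$ to class numbers, since the theorem of Davenport and Heilbronn \cite{DH} then applies. This idea has been used for weight $3/2$ forms and for elliptic curves by James \cite{Ja}, Vatsal \cite{Va}, and Kriz and Li \cite{KL}.

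In this paper we obtain positive density for mock theta functions of weight $1/2$. They come from the generating function for generalized odd Durfee symbols of Alfes, Bringmann, and Lovejoy \cite{ABL},
\[
N^o(a,b;z;q):=\sum_{n\ge0}\frac{(-q/a;q^2)_n(-q/b;q^2)_n(ab)^nq^{2n+1}}{(zq;q^2)_{n+1}(q/z;q^2)_{n+1}},
\]
where $(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$. We consider the second order mock theta functions \cite{Mc}
\begin{align*}
A(q)&=\sum_{n\ge1}\alpha(n)q^n:=N^o(0,1;1;q)=\sum_{n\ge0}\frac{q^{(n+1)^2}(-q;q^2)_n}{(q;q^2)_{n+1}^2},\\
B(q)&=\sum_{n\ge0}\beta(n)q^n:=q^{-1}N^o(0,1/q;1;q)=\sum_{n\ge0}\frac{q^{n^2+n}(-q^2;q^2)_n}{(q;q^2)_{n+1}^2},
\end{align*}
together with the Hikami--Ramanujan function and an eighth order function,
\begin{align*}
h_1(q)&:=q^{-1}N^o(1,1/q;1;q)=\sum_{n\ge0}\frac{q^n(-q;q)_{2n}}{(q;q^2)_{n+1}^2},\\
\lambda(q)&:=N^o(1,1/q;i;q)=\sum_{n\ge0}\frac{q^{n+1}(-q;q)_{2n}}{(-q^2;q^4)_{n+1}}.
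\end{align*}
Congruences of Ramanujan type are known for such functions; see for example \cite{Ch}. Our main result concerns all residue classes.

\begin{theorem}\label{main}
Let $\sum a(n)q^n$ be one of $A(q)$, $B(q)$, $h_1(q)$, or $\lambda(q)$. Then for every $k\ge1$ and every $s\in\Z$ we have
\[
\liminf_{X\to\infty}\frac1X\,\#\left\{n\le X:\ a(n)\equiv s\pmod{3^k}\right\}>0.
\]
\end{theorem}

The reason for Theorem \ref{main} is a connection with class groups. It was shown in \cite{ABL} that certain specializations of $N^o(a,b;z;q)$ of weight $3/2$ are generating functions for class numbers. For instance,
\[
N^o(0,-1;1;q)=\sum_{n\ge1}H(8n-1)q^n,
\]
where $H$ is the Hurwitz class number. The coefficients of $A(q)$ and $B(q)$ grow far too quickly to be class numbers. We shall see that modulo $3$ they are nevertheless governed by the same quadratic fields.

To state this, let $N\equiv7\pmod 8$ be positive and squarefree, and let $h=H(N)$ be the class number of $\Q(\sqrt{-N})$. There are odd integers $x$ and $y$, unique up to a common sign, such that
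\begin{equation}\label{xy}
x^2+Ny^2=2^{h+2},\qquad x\equiv y\pmod 4.
\end{equation}
In Section 2 we express $\alpha(n)$ and $\beta(n)$ in terms of singular moduli, and in Section 3 we deduce the next two theorems.

\begin{theorem}\label{congruence}
Suppose that $n\equiv2\pmod3$ and that $N=8n-1$ is squarefree. Then
\begin{align}
\beta(4n-1)&\equiv xy\pmod 3,\label{congB}\\
\alpha(25n-3)+\left(\leg{-N}{5}-1\right)\alpha(n)&\equiv(-1)^nxy\pmod3.\label{congA}
\end{align}
\end{theorem}

\begin{theorem}\label{criterion}
For $n$ and $N$ as in Theorem \ref{congruence}, the following are equivalent.
\begin{enumerate}
\item The coefficient $\beta(4n-1)$ is divisible by $3$.
\item The class number of the ring $\Z[\frac12,3\sqrt{-N}]$ is divisible by $3$.
\item There is a cubic field of discriminant $-N$ or $-9N$ in which $2$ splits completely.
\end{enumerate}
\end{theorem}

For example, $N=15$ gives $h=2$, $(x,y)=(1,1)$, and $\beta(7)=28$, while $N=39$ gives $h=4$, $(x,y)=(5,1)$, and $\beta(19)=728$. For $N=111$ we have $h=8$ and $(x,y)=(5,-3)$, so $3\mid\beta(55)$. The corresponding cubic field has discriminant $-999$ and is defined by $T^3+3T-12$.

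In Section 4 we count the cubic fields in Theorem \ref{criterion}, with the following result.

\begin{theorem}\label{half}
Among the positive squarefree $N\equiv15\pmod{24}$, those with $3\nmid xy$ have lower relative density at least $1/2$. For any fixed prime $p\ge5$, the same holds among those $N$ which also satisfy $\leg{-N}{p}=-1$.
\end{theorem}

Finally, in Section 5 we pass from nonzero residues modulo $3$ to arbitrary residues modulo $3^k$ and prove Theorem \ref{main}.

\section{Mock theta functions and singular moduli}

Let $q:=e^{2\pi i\tau}$, let $\eta$ be Dedekind's function, and define
\begin{gather*}
U(\tau):=\frac{\eta(4\tau)^{12}}{\eta(2\tau)^4\eta(8\tau)^8}=q^{-1}+4q+2q^3+\cdots,\qquad
t(\tau):=\frac{\eta(\tau)^8}{16\,\eta(4\tau)^8},\\
V(\tau):=16t(\tau)+8=q^{-1}+20q-62q^3+\cdots,\qquad W(\tau):=V(2\tau).
\end{gather*}
The functions $U$ and $t$ generate the function fields over $\Q$ of $X_0(8)$ and $X_0(4)$, respectively. We use the classical identities
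\begin{equation}\label{hauptmoduln}
V=U+\frac{16}{U},\qquad W=U^2-8,\qquad j(2\tau)=\frac{256\,(t^2+t+1)^3}{t^2(t+1)^2}.
\end{equation}
For $l\ge1$ let $F_l\in\Z[U]$ be the unique polynomial in $U$ with $F_l=q^{-l}+O(q)$. These Faber polynomials have the generating function
\begin{equation}\label{faber}
\log\big(q\,(U(\tau)-U(z))\big)=-\sum_{l\ge1}F_l(z)\frac{q^l}{l}.
\end{equation}
From the expansions above we find
\begin{equation}\label{faberlist}
\begin{gathered}
F_1=U,\qquad F_2=W,\qquad F_4=W^2-40,\\
F_5=U^5-20U^3+70U,\qquad F_{10}=W^5-100W^3+2310W.
\end{gathered}
\end{equation}

Next we recall that $A(q)$ and $B(q)$ are components of the mock modular form $H^{(8)}$ of Cheng, Duncan, and Harvey \cite{CDH} (see also \cite{CD}). This is a vector of $q$-series with integer coefficients,
\[
H^{(8)}_m=\sum_{D\equiv-m^2\ (32)}c(D,m)\,q^{D/32}\qquad(m\in\Z/16\Z),
\]
such that $c(D,-m)=-c(D,m)$. The only nonzero coefficients with $D\le0$ are $c(-1,\pm1)=\mp2$. It is the holomorphic part of a harmonic weak Maass form of weight $1/2$ with cuspidal shadow, which transforms like the vector of theta coefficients of a Jacobi form of weight $1$ and index $8$. Its even components are given by
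\begin{equation}\label{components}
H^{(8)}_2=H^{(8)}_6=4q^{-1/8}A(q),\qquad H^{(8)}_4=4q^{1/2}B(q).
\end{equation}

Now fix a positive squarefree $N\equiv7\pmod8$. Write $\sqrt{-N}=i\sqrt N$, $K:=\Q(\sqrt{-N})$, and $\chi:=\leg{-N}{\cdot}$, and note that $\chi(2)=1$. Let $L\subset\C$ be the Hilbert class field of $K$. Choose an integer $r$ with
\[
r^2\equiv-N\pmod{32},\qquad r\equiv1\pmod4.
\]
We need some standard facts about Heegner points \cite{Gr}, \cite[\S I.1]{GKZ}. For $M\in\{4,8\}$, consider the positive definite forms $[a,b,c]$ of discriminant $-N$ with $M\mid a$ and $b\equiv r\pmod{2M}$. They fall into $h$ classes under $\Gamma_0(M)$, one for each ideal class of $K$. The points $(-b+\sqrt{-N})/2a$ on $X_0(M)$ are defined over $L$, and $\operatorname{Gal}(L/K)$ permutes them simply transitively.

Let $z_1,\dots,z_h$ represent these points for $M=8$. Then they also represent the points for $M=4$. So do $2z_1,\dots,2z_h$, because passing from $[a,b,c]$ to $[a/2,b,2c]$ multiplies all ideal classes by the same class. For $F\in\Q[U,U^{-1}]$ we define
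\[
\tr{F}:=\frac1{\sqrt{-N}}\sum_{\nu=1}^h\left(F(z_\nu)-\overline{F(z_\nu)}\right).
\]
This is a rational number, since $\sum_\nu F(z_\nu)\in K$. By what was just said,
\begin{equation}\label{VW}
\tr W=\tr V.
\end{equation}

The following formula is an instance of the theory of generalized Borcherds products of Bruinier and Ono \cite{BO2}. The same argument is applied to mock theta functions in \cite{BO2,CD,ORT}, and related trace formulas are due to Alfes \cite{Al}.

\begin{proposition}\label{trace}
For every $l\ge1$ we have
\begin{equation}\label{traceeq}
l\,c(Nl^2,rl)=2\sum_{d\mid l}\mu(d)\chi(d)\tr{F_{l/d}},
\end{equation}
where $\mu$ is the M\"obius function.
\end{proposition}

\begin{proof}
We apply \cite[Theorem 6.1]{BO2} to the completion of $H^{(8)}$ and the fundamental discriminant $-N$. It states that
\[
\Psi(\tau):=\prod_{d\ge1}\ \prod_{b\ (\mathrm{mod}\ N)}\left(1-e^{-2\pi ib/N}q^d\right)^{\chi(b)\,c(Nd^2,rd)}
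\]
continues to a meromorphic modular form of weight $0$ on $\Gamma_0(8)$ with a unitary character. Its divisor is the twisted Heegner divisor determined by the principal part, and the cusps do not contribute because the discriminant is not $1$. In our case this divisor is $2\sum_\nu\big([-\overline{z_\nu}]-[z_\nu]\big)$. Hence
\[
\Psi(\tau)=\prod_{\nu=1}^h\left(\frac{U(\tau)-\overline{U(z_\nu)}}{U(\tau)-U(z_\nu)}\right)^2.
\]
Indeed, the logarithm of the absolute value of the quotient of the two sides is harmonic on $X_0(8)$, so the quotient is constant, and both sides tend to $1$ at $i\infty$.

Now take logarithms. Using \eqref{faber} and the Gauss sum
\[
\sum_{b\ (\mathrm{mod}\ N)}\chi(b)e^{-2\pi ibe/N}=-\chi(e)\sqrt{-N}\qquad(e\in\Z),
\]
we obtain
\[
\sum_{d\mid l}d\,\chi(l/d)\,c(Nd^2,rd)=2\tr{F_l}.
\]
M\"obius inversion gives \eqref{traceeq}.
\end{proof}

\begin{remark}
\emph{As a check on the normalization, take $N=7$ and $r=5$. Then $U(z_1)=(-3+\sqrt{-7})/2$, so that $\tr{F_1}=1$, $\tr{F_2}=-3$, and $\tr{F_4}=45$. The cases $l=2$ and $l=4$ of \eqref{traceeq} give $\alpha(1)=1$ and $\beta(3)=6$, as they should.}
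\end{remark}

\section{Relation to class numbers}

In this section we prove Theorems \ref{congruence} and \ref{criterion}. We keep the notation above and assume that $N=8n-1$ with $n\equiv2\pmod3$, so that $3$ ramifies in $K$. The idea is that the numbers $t(z_\nu)$ are all close to $1$ at the primes above $3$. To first order their sum is then determined by their product, and the product is known from the theory of complex multiplication. For an earlier use of supersingular reduction to study traces of singular moduli, see Edixhoven \cite{Ed}.

We have $2\OO_K=\p\overline\p$, where $\p:=(2,(r+\sqrt{-N})/2)$. Write
\[
\p^h=\varpi\OO_K,\qquad\varpi=\frac{x+y\sqrt{-N}}2.
\]
Since $\varpi$ has even norm and is not divisible by $2$, both $x$ and $y$ are odd. Since $\varpi\in\p$, we have $x\equiv ry\equiv y\pmod4$. Thus $(x,y)$ solves \eqref{xy}. Conversely, any solution in odd integers gives an element of $\p$ of norm $2^h$ which is not divisible by $2$, and such an element is $\pm\varpi$. Note that $3\nmid x$, because $3\mid N$.

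Let $\RR$ be the ring of elements of $L$ which are integral at every prime above $3$. It is stable under complex conjugation. As $L/K$ is unramified, the ideal $\sqrt{-N}\,\RR$ is the product of the distinct maximal ideals of $\RR$, and its square is $3\RR$. For $F\in\Q[U,U^{-1}]$ we have
\begin{equation}\label{principle}
F(z_\nu)\in3^k\RR\ \text{ for all }\nu\quad\Longrightarrow\quad\tr F\equiv0\pmod{3^k},
\end{equation}
because $\tr F$ is then a rational number of $3$-adic valuation at least $k-\frac12$.

\begin{lemma}\label{cm}
We have $t(z_\nu)\equiv1\pmod{\sqrt{-N}\,\RR}$ for all $\nu$, and
\[
\prod_{\nu=1}^ht(z_\nu)=\left(\varpi/\overline\varpi\right)^4.
\]
\end{lemma}

\begin{proof}
Let $v$ be a valuation of $L$ above $3$ and write $t=t(z_\nu)$. The prime $3$ does not split in $K$, so by Deuring's theorem \cite[Ch.~13, \S4]{La} the reduction of $j(2z_\nu)$ is supersingular. The only supersingular invariant in characteristic $3$ is $0$, and therefore $v(j(2z_\nu))>0$. If $v(t)$ were negative, \eqref{hauptmoduln} would give $v(j(2z_\nu))=2v(t)<0$. Hence $v(t)\ge0$, and \eqref{hauptmoduln} now gives $v(t^2+t+1)>0$. Since $t^2+t+1=(t-1)^2+3t$, we get $v(t-1)>0$. This holds for every $v$, which proves the congruence.

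For the product, let $z=z_\nu$ belong to the form $[a,b,c]$, and consider the ideals
\[
\mathfrak a:=a\,(\Z+z\Z),\qquad\mathfrak a':=\frac a4\,(\Z+4z\Z).
\]
Composition of forms gives $\mathfrak a=\overline\p^{\,2}\mathfrak a'$. Viewing $\Delta=\eta^{24}$ as a function of lattices, we have
\[
(16t(z))^3=\frac{\Delta(z)}{\Delta(4z)}=2^{24}\,\frac{\Delta(\mathfrak a)}{\Delta(\mathfrak a')}.
\]
For any ideal $\mathfrak b$, the number $\Delta(\mathfrak a')/\Delta(\mathfrak b\mathfrak a')$ generates $\mathfrak b^{12}\OO_L$ \cite[Ch.~12, \S2]{La}. Thus $16t(z)$ generates $\p^8\OO_L$, and its norm to $K$ is $\pm\varpi^8$. Since $\varpi\overline\varpi=2^h$, this gives $\prod_\nu t(z_\nu)=\pm(\varpi/\overline\varpi)^4$. Reducing modulo $\sqrt{-N}\,\RR$ shows that the sign is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{congruence}]
Put $\delta_\nu:=t(z_\nu)-1$. By Lemma \ref{cm}, a product of two or more of the $\delta_\nu$ lies in $3\RR$. Hence
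\[
1+\sum_\nu\delta_\nu\equiv\left(\frac{x+y\sqrt{-N}}{x-y\sqrt{-N}}\right)^4\equiv1+\frac{8y}{x}\sqrt{-N}\equiv1-xy\sqrt{-N}\pmod{3\RR}.
\]
Subtracting the complex conjugate and dividing by $\sqrt{-N}$, we see that the rational number $\tr t+2xy$ has positive $3$-adic valuation. With \eqref{VW} this gives
\begin{equation}\label{key}
\tr W=\tr V=16\tr t\equiv xy\pmod3.
\end{equation}

We next reduce the polynomials \eqref{faberlist} at the points $z_\nu$. Since $V=16(t-1)+24$, the values $V(z_\nu)$ lie in $\sqrt{-N}\,\RR$. So do the values $W(z_\nu)$, which are a permutation of them. From $U^2-VU+16=0$ we see that $U(z_\nu)\in\RR$ and $U(z_\nu)^2\equiv-1\pmod{\sqrt{-N}\,\RR}$. At each $z_\nu$ we therefore have, modulo $3\RR$,
\begin{equation}\label{pointwise}
\begin{gathered}
F_4+40\equiv0,\qquad F_{10}\equiv0,\\
F_5+2F_1\equiv U^3(U^2+16)=U^4V\equiv V.
\end{gathered}
\end{equation}

Take $l=4$ in Proposition \ref{trace}. Since $4r\equiv4\pmod{16}$, equation \eqref{components} gives $c(16N,4r)=4\beta(4n-1)$. By \eqref{principle}, \eqref{key}, and \eqref{pointwise},
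\[
16\,\beta(4n-1)=2\tr{F_4-F_2}\equiv-2\tr W\equiv xy\pmod3,
\]
which is \eqref{congB}.

For \eqref{congA}, note that $r\equiv1\pmod8$ if $n$ is even and $r\equiv5\pmod8$ if $n$ is odd. Hence \eqref{components} gives
\[
c(4N,2r)=4(-1)^n\alpha(n),\qquad c(100N,10r)=-4(-1)^n\alpha(25n-3).
\]
The cases $l=2$ and $l=10$ of Proposition \ref{trace} now read
\begin{align*}
4(-1)^n\alpha(n)&=\tr{F_2-F_1},\\
-20(-1)^n\alpha(25n-3)&=\tr{F_{10}-F_5}-\chi(5)\tr{F_2-F_1}.
\end{align*}
Adding $2+\chi(5)$ times the first equation to the second, we obtain
\begin{align*}
(-1)^n\big(4(2+\chi(5))\alpha(n)-20\alpha(25n-3)\big)&=\tr{F_{10}+2F_2-(F_5+2F_1)}\\
&\equiv\tr{2W-V}\equiv xy\pmod3.
\end{align*}
This is \eqref{congA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By \eqref{congB}, the first condition says that $3\mid y$. Let $G:=\Pic(\Z+3\OO_K)$. There is an exact sequence \cite[\S7]{Co}
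\[
1\longrightarrow(\OO_K/3\OO_K)^\times/(\Z/3\Z)^\times\longrightarrow G\longrightarrow\Pic(\OO_K)\longrightarrow1.
\]
The group on the left has order $3$, so $|G|=3h$. Let $G_0\subset G$ be the subgroup generated by the class of $\p$. The class of $\overline\p$ is its inverse, and therefore
\[
\Pic\left(\Z[\tfrac12,3\sqrt{-N}]\right)=G/G_0.
\]
The order of this group is divisible by $3$ if and only if $|G_0|$ divides $h$. This happens exactly when $\p^h=\varpi\OO_K$ is trivial in $G$, that is, when $\varpi\in\Z+3\OO_K$. The last condition says that $3\mid y$. Thus (1) and (2) are equivalent.

By class field theory \cite{Ha}, the subgroups of index $3$ in $G$ correspond bijectively to the isomorphism classes of cubic fields of discriminant $-Nf^2$ with $f\mid3$. The class field of such a subgroup is the Galois closure of the cubic field. Hence $2$ splits completely in the cubic field if and only if the subgroup contains $G_0$. This shows that (2) and (3) are equivalent.
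\end{proof}

\section{Counting cubic fields}

We use the Davenport--Heilbronn theorem with local conditions, in the form given by Bhargava, Shankar, and Tsimerman \cite[Theorem 8]{BST}. For each prime $\ell$, let $\Sigma_\ell$ be a set of isomorphism classes of \'etale cubic algebras over $\Q_\ell$. Suppose that for all large $\ell$ it consists of the algebras which are not totally ramified. Define
\[
m_\ell:=\frac{\ell-1}{\ell}\sum_{R\in\Sigma_\ell}\frac1{\operatorname{Disc}_\ell(R)\,|\Aut(R)|},
\]
where $\operatorname{Disc}_\ell(R)$ is the discriminant of the maximal order of $R$, taken as a power of $\ell$. Then the number of isomorphism classes of cubic fields with discriminant in $[-X,0)$ and with completion in $\Sigma_\ell$ for every $\ell$ is
\begin{equation}\label{DHcount}
\frac X4\prod_\ell m_\ell+o(X).
\end{equation}

\begin{proof}[Proof of Theorem \ref{half}]
Put $C:=\prod_{\ell\ge5}(1-\ell^{-2})=9/\pi^2$. The number of positive squarefree $N\le X$ with $N\equiv15\pmod{24}$ is
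\begin{equation}\label{allN}
\frac18\cdot\frac29\,CX+o(X)=\frac{C}{36}X+o(X).
\end{equation}
By Theorems \ref{congruence} and \ref{criterion}, each such $N$ with $3\mid xy$ gives a cubic field of discriminant $-N$ or $-9N$ in which $2$ splits completely. Different $N$ give different fields, so it is enough to bound the number of these fields.

At $2$ the completion is $\Q_2^3$, which gives $m_2=\frac12\cdot\frac16=\frac1{12}$. At a prime $\ell\ge5$ the completion is not totally ramified, which gives
\[
m_\ell=\frac{\ell-1}{\ell}\left(\frac16+\frac12+\frac13+\frac2{2\ell}\right)=1-\ell^{-2}.
\]
At $3$ there are two cases. If the discriminant is $-N$, the completion is the product of $\Q_3$ and one of its two ramified quadratic extensions, so $m_3=\frac23\cdot\frac2{3\cdot2}=\frac29$. If the discriminant is $-9N$, the completion is a cubic extension of $\Q_3$ of discriminant $3^3$. There are two of these, defined by $T^3+3T+3$ and $T^3+6T+3$, and neither is Galois. Thus $m_3=\frac23\cdot\frac2{27}=\frac4{81}$.

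We apply \eqref{DHcount} with the bound $X$ in the first case and $9X$ in the second. The total number of fields is at most
\[
\frac14\cdot\frac1{12}\left(\frac29+9\cdot\frac4{81}\right)CX+o(X)=\frac C{72}X+o(X),
\]
which is half of \eqref{allN}. This proves the first assertion.

If we also require $\leg{-N}p=-1$, then the factor $1-p^{-2}$ in \eqref{allN} becomes $(p-1)/2p$. The completion of each cubic field at $p$ is now the product of $\Q_p$ and its unramified quadratic extension, so $m_p$ becomes $(p-1)/2p$ as well. The ratio of the two counts is unchanged.
\end{proof}

\begin{remark}
\emph{In particular, the set of $m$ with $3\nmid\beta(m)$ has lower density at least $2C/72=1/(4\pi^2)$.}
\end{remark}

\section{Residue classes modulo powers of $3$}

To reach every residue class we multiply $N$ by even powers of a prime. The use of square multiples for this purpose is familiar from work on Newman's conjecture, such as \cite{BO1}. For positive density we need a single prime which works for all $N$ at once.

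We recall a result of Serre \cite[\S6.4]{Se}. Let $g$ be a holomorphic modular form of positive integral weight on $\Gamma_0(M)$, with coefficients in the ring of integers of a number field, and let $m\ge1$. Then there are infinitely many primes $p\equiv1\pmod{Mm}$ with $g|T_p\equiv2g\pmod m$. The same is true simultaneously for finitely many forms $g_\nu$ of the same weight with coefficients in $\Z$. To see this, apply the result to $\sum_\nu\omega_\nu g_\nu$, where the $\omega_\nu$ form an integral basis of a number field of the appropriate degree.

\begin{proposition}\label{multiplier}
For every $k\ge1$ there is a prime $p\equiv1\pmod{16\cdot3^k}$ with the following property. Let $N\equiv15\pmod{24}$ be squarefree with $\leg{-N}p=-1$, and let $r$ be as in Section 2. Then for all $j\ge0$ and all $l\ge1$ prime to $3p$,
\[
c(Nl^2p^{2j},rl)\equiv(2j+1)\,c(Nl^2,rl)\pmod{3^k}.
\]
\end{proposition}

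\begin{proof}
Let $E_2$ be the usual Eisenstein series of weight $2$, and put
\[
Z:=U^2+16,\qquad Y:=\frac{\eta(8\tau)^8}{\eta(4\tau)^4}=q^2+\cdots,\qquad E:=2E_2(4\tau)-E_2(2\tau).
\]
The functions $Y$, $E$, and $ZY$ lie in $M_2(\Gamma_0(8))$. Both $ZY$ and $E$ are $1+24q^2+O(q^3)$, so they are equal. Moreover $E\equiv1\pmod3$, and hence $E^{3^k}\equiv1\pmod{3^k}$.

Write $U':=q\,dU/dq$. For $a\in\{0,1\}$ and $0\le e<2k$, define
\[
g_{a,e}:=U^aU'\,Y^{e+1}E^{2k3^k-e-1}.
\]
The only pole of $U^aU'$ is at $i\infty$, and it has order at most $2$. Thus the $g_{a,e}$ are holomorphic modular forms of weight $2+4k3^k$ on $\Gamma_0(8)$. They have integer coefficients, and
\[
g_{a,e}\equiv\frac{U^aU'}{Z^{e+1}}\pmod{3^k}.
\]
By Serre's result we may choose a prime $p\equiv1\pmod{16\cdot3^k}$ such that $g_{a,e}|T_p\equiv2g_{a,e}\pmod{3^k}$ for all $a$ and $e$. This choice does not involve $N$.

Now let $z=z_\nu$ be one of the Heegner points attached to $N$. We saw in the proof of Theorem \ref{congruence} that $U(z)\in\RR$ and $V(z)\in\sqrt{-N}\,\RR$. Since $Z=UV$, it follows that $Z(z)^{2k}\in3^k\RR$. Differentiating \eqref{faber} and expanding a geometric series, we find
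\begin{align*}
1+\sum_{l\ge1}F_l(z)q^l&=-\frac{U'}{U-U(z)}=-\frac{(U+U(z))\,U'}{Z-Z(z)}\\
&\equiv-\sum_{e=0}^{2k-1}Z(z)^e\big(g_{1,e}+U(z)g_{0,e}\big)\pmod{3^k\RR[[q]]}.
\end{align*}
By the choice of $p$, for every $l\ge1$ we therefore have
\[
F_{lp}(z)+F_{l/p}(z)\equiv2F_l(z)\pmod{3^k\RR},
\]
where $F_{l/p}:=0$ if $p\nmid l$. For $p\nmid l$, induction on $j$ and \eqref{principle} give
\[
\tr{F_{lp^j}}\equiv(j+1)\tr{F_l}\pmod{3^k}.
\]
We insert this in \eqref{traceeq}, with $lp^j$ in place of $l$, and separate the divisors $d$ according to whether $p\mid d$. The result is
\[
lp^j\,c(Nl^2p^{2j},rlp^j)\equiv\big(j+1-\chi(p)j\big)\,l\,c(Nl^2,rl)\pmod{3^k}.
\]
The proposition follows, since $\chi(p)=-1$, $p\equiv1\pmod{16\cdot3^k}$, and $3\nmid l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $k$ and $s$, and let $p$ be given by Proposition \ref{multiplier}. Let $\mathcal S$ be the set of positive squarefree $N\equiv15\pmod{24}$ with $\leg{-N}p=-1$ and $3\nmid xy$. By Theorem \ref{half}, $\mathcal S$ has positive lower density.

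We begin with $B(q)$. For $N\in\mathcal S$, the case $l=4$ of Proposition \ref{multiplier} gives
\[
\beta\left(\frac{Np^{2j}-1}2\right)\equiv(2j+1)\,\beta\left(\frac{N-1}2\right)\pmod{3^k}.
\]
The coefficient on the right is prime to $3$ by \eqref{congB}. As $j$ runs from $0$ to $3^k-1$, the number $2j+1$ runs through all residues modulo $3^k$. So for one of these $j$, the index $m=(Np^{2j}-1)/2$ satisfies $\beta(m)\equiv s\pmod{3^k}$. We have $m\le p^{2\cdot3^k}N$, and $m$ determines $N$ because $N$ is squarefree. Hence these indices have positive lower density. Note that they are all odd.

Next we consider $A(q)$. For $N\in\mathcal S$, congruence \eqref{congA} shows that $\alpha((N'+1)/8)$ is prime to $3$ for at least one $N'\in\{N,25N\}$. Taking $l=2$ or $l=10$ accordingly, we obtain
\[
\alpha\left(\frac{N'p^{2j}+1}8\right)\equiv(2j+1)\,\alpha\left(\frac{N'+1}8\right)\pmod{3^k},
\]
and we conclude as before.

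The remaining two cases follow from the identities
\[
B(q)=2q\,h_1(q^2)+\frac{(q^4;q^4)_\infty^5}{(q^2;q^2)_\infty^4},\qquad\lambda(q)+\lambda(-q)=2A(q^2).
\]
The first is obtained by setting $z=1$ in the formulas of \cite[\S4]{ABL} which express $N^o(0,1/q;z;q)$ and $N^o(1,1/q;z;q)$ as Lerch sums. The second is in \cite{Mc}, where $\lambda$ appears as $V_1$. Thus the $m$th coefficient of $h_1(q)$ is $\beta(2m+1)/2$, and we apply the result for the odd indices of $B(q)$ with $2s$ in place of $s$. The $2m$th coefficient of $\lambda(q)$ is $\alpha(m)$, and we apply the result for $A(q)$.
\end{proof}

\section{Conclusion}

Theorem \ref{main} gives positive lower density only. We have not shown that the densities exist, and determining them would require more than the first moment \eqref{DHcount}. The proof is also tied to the prime $3$, since it depends on counting cubic fields.

Our argument does not apply to Watson's function $\omega(q)=q^{-1}N^o(0,0;1;q)$, to Ramanujan's $f(q)$, or to the partition function. In those cases $3$ splits in the relevant quadratic fields, so the Heegner points have ordinary reduction and the congruence in Lemma \ref{cm} has no counterpart.

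There is also a combinatorial question. The number $\alpha(n)$ counts generalized odd Durfee symbols whose first subscript has no missing parts, and by \cite{ABL} the class number $h$ in \eqref{xy} is a signed count of the same symbols. Can the congruence \eqref{congA} be explained in terms of these symbols?

\end{document}
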